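\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vC}{\mathcal{C}}
\newcommand{\vK}{\mathcal{K}}
\newcommand{\vN}{\mathcal{N}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Mode}{\operatorname{Mod}^{\pm}}
\newcommand{\PMod}{\operatorname{PMod}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Geometric normal subgroups: a short proof]{A short proof that normal subgroups with elements of small support are geometric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brendle-Margalit and McLeay that a normal subgroup of the extended mapping class group with elements of small support has the extended mapping class group as both its automorphism group and its abstract commensurator. The proof covers closed and punctured surfaces, including punctured spheres, and needs only one element of small support. It uses no complex of regions and no induction over types of curves. In positive genus we recover the nonseparating curves directly, from decompositions of the surface into three pieces.
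\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Let $\Sigma=\Sigma_{g,n}$ be the oriented surface of genus $g$ with $n$ punctures. The isotopy classes of its self-homeomorphisms form the \emph{extended mapping class group} $\Mode(\Sigma)$, and the orientation-preserving classes form the subgroup $\Mod(\Sigma)$. A normal subgroup $N$ of $\Mode(\Sigma)$ is called \emph{geometric} when conjugation identifies $\Mode(\Sigma)$ with $\Aut N$. One can ask the same of the \emph{abstract commensurator} $\Comm N$, which consists of the isomorphisms between finite index subgroups of $N$, taken up to agreement on a finite index subgroup.

The first results of this kind concern $N=\Mod(\Sigma)$ and are due to Ivanov \cite{Iv97} and Korkmaz \cite{Kor}. The Torelli group and the Johnson kernel were treated by Farb-Ivanov \cite{FI}, Brendle-Margalit \cite{BM04} and Kida \cite{Kida}. A general criterion was then found by Brendle-Margalit for closed surfaces \cite{BM19}, and by McLeay for punctured ones \cite{McL0,McL}. This criterion is our subject.

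\subsection{Main theorem on geometric normal subgroups}

We take the following definitions from \cite{McL}. The genus and the number of punctures of a subsurface $R$ are written $g(R)$ and $n(R)$. If a nontrivial mapping class $f$ is supported in a subsurface with one boundary component, then $R_f$ denotes a minimal such subsurface.

\subsection*{Minimal and small supports}
An element $f\in N$ has \emph{minimal support} if $R_h\cong R_f$ whenever $h\in N$ and $R_h\subset R_f$. It has \emph{small support} if, for some $h_1,h_2\in N$,
\begin{align}
g&\ge g(R_f)+\max\{g(R_{h_1})+g(R_{h_2}),2\}+1,\label{smallg}\\
n&\ge n(R_f)+\max\{n(R_{h_1})+n(R_{h_2}),1\}+1.\label{smalln}
\end{align}
Condition \eqref{smallg} is dropped when $g=0$, and \eqref{smalln} is dropped when $n=0$.

\begin{main}[Brendle-Margalit, McLeay]\label{AutComm}
Suppose that a normal subgroup $N$ of $\Mode(\Sigma)$ has elements of minimal support, and that all of them have small support. Then both natural maps
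\[
\Mode(\Sigma)\to\Aut N\to\Comm N
\]
are isomorphisms.
\end{main}

This is \cite[Theorem 1]{McL}. The existence of an element of minimal support is implicit there; without it the trivial subgroup would be a counterexample. We prove the result under a weaker hypothesis.

\begin{main}\label{Three}
Let $N$ be a normal subgroup of $\Mode(\Sigma)$. Let $R_0,R_1,R_2$ be subsurfaces with one boundary component, not necessarily distinct, each supporting a nontrivial element of $N$. Assume that either
\begin{enumerate}
\item[(a)] $g\ge3$, $g\ge 1+\sum g(R_i)$ and $n\ge\sum n(R_i)$; or
\item[(b)] $g=0$ and $n\ge1+\sum n(R_i)$.
\end{enumerate}
Then every isomorphism between finite index subgroups of $N$ is conjugation by a unique element of $\Mode(\Sigma)$.
\end{main}

\subsection*{Surface braid groups}
As an illustration, let $N$ be the kernel of $\Mod(\Sigma_{g,n})\to\Mod(\Sigma_{g,0})$. The push of a puncture around a simple nonseparating loop is supported in a subsurface with one handle, one puncture and one boundary component. So Theorem \ref{Three} applies for $g\ge4$ and $n\ge3$, whereas \cite{McL} asks for $n\ge5$. See \cite{KY} for a direct study of these groups.

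\subsection{Earlier proofs}
The proofs in \cite{BM19,McL} attach a \emph{complex of regions} to $N$ and show that a large class of such complexes is rigid. They pass from regions to dividing sets, and from there to a subcomplex of the separating curve complex. The missing types of separating curves are restored one at a time by means of sharing pairs, until the rigidity theorems of \cite{BM04,Kida} apply. In \cite{McL} this is carried out for $g,n>0$, and the other cases are quoted from \cite{BM19,McL0}.

We neither use nor reprove the theorem on complexes of regions. Apart from Nielsen-Thurston theory and textbook material \cite{FM}, we need only the rigidity of the complex of nonseparating curves and of the curve complex of a sphere. The earlier proof uses both of these as well.

Several of our tools are borrowed. Dividing sets, the commutator trick of Lemma \ref{active}, and the use of centralisers to detect supports come from Brendle-Margalit \cite{BM19}. Our thin necklaces are the \emph{marked triangles} with which Farb-Ivanov encode nonseparating curves \cite{FI}. They recognise them by a relation among bounding pair maps, which a general $N$ does not contain. The new point, Lemma \ref{thin}, is that no special elements are needed. Checking a connectivity statement on generators is Putman's method \cite{Put}. Lemma \ref{pentagon} is a variant of McLeay's test for sharing pairs on a sphere \cite{McL0}; see also \cite{BM04,Bow}.

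\subsection*{Outline of the paper}
In Section \ref{section_prelim} we show that a commensuration of $N$ permutes certain subsurfaces, the \emph{visible halves}. Section \ref{section_necklaces} recovers the nonseparating curves from these in case (a). Section \ref{section_fans} is independent of it, and recovers all curves in case (b). Both theorems are deduced in Section \ref{section_normal}.

\section{Preliminary results}\label{section_prelim}

From now on $N$ satisfies the hypothesis of Theorem \ref{Three}. Give $\Sigma$ a complete hyperbolic metric of finite area. A \emph{curve} is a simple closed geodesic, and a \emph{region} is a component of the complement of a possibly empty multicurve. Thus regions are open and have negative Euler characteristic. Curves and subsurfaces that we construct topologically are always straightened. A \emph{copy} of a region is its image under a mapping class. Each $R_i$ may be viewed as a region, since neither it nor its complement is a disc with at most one puncture.

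The curve complex $\vC(\Sigma)$ has the curves as vertices and the multicurves as simplices. The nonseparating curves span a subcomplex $\vN(\Sigma)$.

\begin{thm}[Irmak \cite{Irm}; Korkmaz \cite{Kor}, Luo \cite{Luo}]\label{rigid}
If $g\ge3$ then the natural map $\Mode(\Sigma)\to\Aut\vN(\Sigma)$ is an isomorphism. If $g=0$ and $n\ge5$ then so is $\Mode(\Sigma)\to\Aut\vC(\Sigma)$.
\end{thm}

\subsection{Pure subgroups}
Let $H\le\Mod(\Sigma)$ and let $Y$ be a region. We write $H_Y$ for the subgroup of elements supported in $Y$; twists about curves of $\partial Y$ count as supported in $Y$. If $H$ preserves $Y$, then $H|_Y$ is its image in the mapping class group of the punctured surface $Y$. We say $H$ \emph{acts trivially} on $Y$ if it preserves $Y$ and $H|_Y=1$. A class that acts trivially on $Y$ commutes with every class supported in $Y$. If it is itself supported in $Y$, then it is a product of twists about curves of $\partial Y$.

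We call $H$ \emph{rich} on $Y$ if it preserves $Y$ and $H|_Y$ contains two pseudo-Anosov elements generating a free group of rank two. Richness passes to finite index subgroups. If $H$ is rich on $Y$ then every curve meeting $Y$ has infinite $H$-orbit. In particular, $Y$ is disjoint from every region on which $H$ acts trivially.

Let $P\le\Mod(\Sigma)$ consist of the classes that fix every puncture and act trivially on $H_1(\Sigma;\ZZ/3)$. It is normal and of finite index in $\Mode(\Sigma)$. We use the following standard facts; see \cite{Iv92}. The last is due to McCarthy.

\begin{thm}[Ivanov]\label{pure}
Let $H\le P$.
\begin{enumerate}
\item If $H$ preserves a multicurve, then it fixes each of its curves and both sides of each. If $H$ preserves a region $Y$, then $H|_Y$ is torsion-free.
\item There is a multicurve $\sigma(H)$, invariant under the normaliser of $H$, such that for each complementary region $Y$ either $H|_Y$ is trivial, or $H|_Y$ is generated by one pseudo-Anosov element, or $H$ is rich on $Y$. If $H$ is nonabelian then the third case occurs.
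\item A cyclic group generated by a pseudo-Anosov element has virtually cyclic normaliser.
\end{enumerate}
\end{thm}

\begin{lem}\label{rich}
Let $H\le P$ preserve a region $Y$, with $H|_Y\ne1$. Suppose $H$ is normalised by a group that is rich on $Y$. Then $H$ is rich on $Y$, and the centraliser of $H$ in $P$ acts trivially on $Y$.
\end{lem}

\begin{proof}
The normalising group preserves $\sigma(H)$, so $\sigma(H)$ misses $Y$. Let $Q$ be the complementary region of $\sigma(H)$ containing $Y$. Then $H|_Q$ is nontrivial, so it contains a pseudo-Anosov element. As $H$ fixes $\partial Y$, we get $Q=Y$. By Theorem \ref{pure}(3) the group $H|_Y$ is not cyclic, so $H$ is rich on $Y$.

If $f\in P$ centralises $H$, then it preserves $\sigma(H)$, and hence $Y$. If $f|_Y$ had infinite order, it would share a power with each of two pseudo-Anosov elements that generate a free group of rank two. So it has finite order, and is trivial.
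\end{proof}

\subsection{Active regions}
Put $\Gamma=N\cap P$. A region $Y$ is \emph{active} if some $f\in\Gamma$ preserves $Y$ and has $f|_Y\ne1$. Copies of active regions are active, as $\Gamma$ is normal.

\begin{lem}\label{active}
Let $G$ be a finite index subgroup of $\Gamma$.
\begin{enumerate}
\item If a region $Z$ contains an active region, then $Z$ is active, and it is the unique region on which $G_Z$ is rich.
\item If $Y$ is active and $L$ is a nonabelian normal subgroup of $G_Y$, then the centraliser $C_G(L)$ consists of the elements of $G$ that act trivially on $Y$.
\item Let $R$ be a copy of some $R_i$. Then every region containing $\ol R$ is active, and $G_R$ fixes no curve that crosses $\partial R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f\in\Gamma$ preserve $Y\subset Z$ with $f|_Y\neq1$. Since $f|_Y$ has infinite order, it moves some curve $c\subset Y$. The commutator $fT_cf^{-1}T_c^{-1}=T_{f(c)}T_c^{-1}$ lies in $\Gamma_Z$, and it acts nontrivially on $Z$ because distinct curves have distinct twists. So $Z$ is active. Now $\Gamma_Z$ is normalised by $\Mod(\Sigma)_Z$, which is rich on $Z$. By Lemma \ref{rich} the group $\Gamma_Z$ is rich on $Z$, and hence so is $G_Z$. Two regions on which $G_Z$ is rich miss each other's boundaries, so they are equal or disjoint. Uniqueness follows, as $G_Z$ is supported in $Z$.

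(2) The group $L$ does not consist of twists about $\partial Y$, so $L|_Y\ne1$. Apply Lemma \ref{rich}, with $G_Y$ as the normalising group.

(3) The group $\Mod(\Sigma)_R$ is the mapping class group of a surface with boundary, so it is torsion-free. Hence $G_R\ne1$. If $R$ is active, both claims follow from (1). Otherwise $G_R$ is generated by a nontrivial power of $T_{\partial R}$. This power acts nontrivially on each region containing $\ol R$, and moves each curve crossing $\partial R$.
\end{proof}

\subsection{Visible halves}
A region $Y$ is a \emph{half} if $Y^c:=\Sigma\sm\ol Y$ is also a region and $\partial Y^c=\partial Y$. Its boundary is then a dividing set in the sense of \cite{BM19}. A half is \emph{visible} if both $Y$ and $Y^c$ are active. By Lemma \ref{active}(1), a half that lies between two visible halves is visible. Two halves $Y$ and $Z$ are disjoint exactly when $Y\subset Z^c$.

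Until Section \ref{section_normal} we fix an isomorphism
\[
\phi\colon G\to G'
\]
between finite index subgroups of $\Gamma$. Whatever we prove for $\phi$ holds equally for $\phi^{-1}$.

\begin{prop}\label{halves}
There is a permutation $Y\mapsto\phi(Y)$ of the visible halves such that $\phi(G_Y)=G'_{\phi(Y)}$. It preserves inclusions and complements, and $\phi(fY)=\phi(f)\phi(Y)$ for all $f\in G$.
\end{prop}

\begin{proof}
Let $Y$ be a visible half, and put $H=\phi(G_Y)$ and $K=\phi(G_{Y^c})$. By Lemma \ref{active}(2), these nonabelian groups are each other's centralisers in $G'$. Moreover, every nonabelian normal subgroup of $H$ has centraliser $K$.

By Theorem \ref{pure}(2), the group $H$ is rich on some region $U$, which is therefore active. By Lemma \ref{rich}, the group $K$ acts trivially on $U$. Thus $G'_U$ commutes with $K$, and so lies in $H$. It is nonabelian, and it is normal in $H$, so its centraliser is $K$. By Lemma \ref{active}(2), $K$ consists of \emph{all} elements of $G'$ that act trivially on $U$. In the same way $K$ is rich on a region $V$, and $H$ consists of all elements of $G'$ that act trivially on $V$.

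The regions $U$ and $V$ are disjoint. Let $Q$ be the component of $\Sigma\sm\ol U$ that contains $V$. The group $G'_Q$ is rich on $Q$. It lies in $K$, so it preserves $V$, and therefore $V=Q$. Likewise $U$ is a component of $\Sigma\sm\ol V$. Hence $U$ and $V$ are complementary visible halves, with $H=G'_U$ and $K=G'_V$. Set $\phi(Y)=U$.

For visible halves we have $Y\subset Z$ if and only if $G_Y\le G_Z$, since $G_Y$ is rich on $Y$ while $G_Z$ acts trivially on $Z^c$. So our map is well defined and preserves inclusions, and its inverse is the map given by $\phi^{-1}$. The last claim follows from $G_{fY}=fG_Yf^{-1}$.
\end{proof}

\section{Necklaces}\label{section_necklaces}

In this section we assume condition (a) of Theorem \ref{Three}, and prove the following.

\begin{prop}\label{genus}
There is an automorphism $c\mapsto\phi(c)$ of $\vN(\Sigma)$ such that $\phi(fc)=\phi(f)\phi(c)$ for all $f\in G$.
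\end{prop}

\subsection{Recognising thin necklaces}
A \emph{necklace} is a triple of pairwise disjoint visible halves, its \emph{beads}, whose closures cover $\Sigma$. Any two beads share a boundary curve, because the complement of the third is connected. A necklace is \emph{thin} if every bead has exactly two boundary curves, so that any two beads share exactly one. A thin necklace is \emph{standard} if each bead contains the closure of a copy of some $R_i$.

Let $c$ be a nonseparating curve. The surface $\Sigma\sm c$ has genus $g-1$. Two further curves cut it into a row of three pieces, each with two boundary curves, and we may share out the genus and the punctures as we please. By (a) we can make each piece contain the closure of a copy of some $R_i$, and give the middle piece positive genus. The pieces are then visible halves by Lemma \ref{active}(3). So there is a standard necklace $(A,B,C)$ in which $A$ and $B$ share $c$, and $g(C)\ge1$. We call it a necklace \emph{at $c$}.

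\begin{lem}\label{necklace}
The image of a necklace under $\phi$ is a necklace.
\end{lem}

\begin{proof}
Three disjoint visible halves $A,B,C$ form a necklace exactly when each is a component of the complement of the closures of the other two. Let $Q$ be the component of $\Sigma\sm(\ol A\cup\ol B)$ that contains $C$. If $Q=C$, then every element of $G$ that preserves $A$ and $B$ preserves $C$, by Theorem \ref{pure}(1). If $Q\ne C$, then $G_Q$ preserves $A$ and $B$ but not $C$, since it is rich on $Q$. By Proposition \ref{halves} this criterion is respected by $\phi$.
\end{proof}

\subsection*{Tethers}
Let $A$ be a bead. A \emph{tether} for $A$ is a simple arc $\delta$ in $A^c$ that runs from a curve of $\partial A$ to a \emph{target}, and meets the target only at its endpoint. The target is of one of three types:
\begin{enumerate}
\item[(i)] a different curve of $\partial A$;
\item[(ii)] a puncture;
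\item[(iii)] a nonseparating curve of $A^c$.
\end{enumerate}
Let $A+\delta$ be a regular neighbourhood of the union of $\ol A$, $\delta$ and the target. Its complement is connected and has Euler characteristic $\chi(A^c)+1<0$. So $A+\delta$ is a half, with $\chi(A+\delta)=\chi(A)-1$. If $\delta$ and $\delta_0$ have the same type, then by the classification of surfaces some mapping class preserves $A$ and takes $A+\delta_0$ to $A+\delta$.

\begin{lem}\label{thin}
The image of a standard necklace under $\phi$ is thin.
\end{lem}

\begin{proof}
Let $(A,B,C)$ be standard, with image $(A',B',C')$. By symmetry it suffices to show that $A'$ has only two boundary curves. Suppose that it has more.

Let $Z$ be obtained from $A$ by adding a tether of type (i). Then $Z^c$ has one boundary curve, genus $g(B)+g(C)$, and $n(B)+n(C)$ punctures. It therefore contains the closure of a copy of some $R_i$, and so $Z$ is visible. It has two further properties.
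\begin{enumerate}
\item No half lies strictly between $A$ and $Z$, since $\chi(Z)=\chi(A)-1$.
\item The half $Z$ meets all three beads of every necklace containing $A$, since $\partial A\subset Z$.
\end{enumerate}
By Proposition \ref{halves} and Lemma \ref{necklace}, the halves $A'$ and $Z'=\phi(Z)$ have the same two properties.

We claim that $Z'=A'+\delta$ for some tether $\delta$. Take a component $Q$ of $Z'\sm\ol{A'}$. It borders $A'$, because $Z'$ is connected. If $Q$ borders $A'$ along two curves, or has a puncture, or has positive genus, then it contains a tether of type (i), (ii) or (iii) respectively. Otherwise $\chi(Q)<0$ forces $Q$ to border the connected region $Z'^c$ along at least two curves, and any of these is the target of a tether of type (iii) in $Q$. In every case $A'+\delta\subset Z'$, and the claim follows from (1).

Next we find a tether $\delta_0$ of the same type as $\delta$ which lies, with its target, in the closure of $B'$ or of $C'$. Recall that both of these beads border $A'$. For type (i), note that two of the three or more curves of $\partial A'$ border the same bead. For type (ii), use the bead containing the puncture. For type (iii), the region $A'^c$ has positive genus, so either one of $B',C'$ has positive genus or they share more than one curve. Either way the closure of one of them contains a nonseparating curve of $A'^c$.

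Thus $A'+\delta_0$ misses $B'$ or $C'$. Choose a mapping class $h$ that preserves $A'$ and takes $A'+\delta_0$ to $Z'$. Then $Z'$ misses a bead of the necklace $(A',hB',hC')$, contrary to (2).
\end{proof}

\subsection{Nonseparating curves}
Let $(A,B,C)$ be a necklace at $c$. By Lemma \ref{thin}, the beads $\phi(A)$ and $\phi(B)$ share a single curve, and this will be $\phi(c)$. To control it we need generators for the group $M\le\Mod(\Sigma)$ of classes that fix $c$, both sides of $c$, and every puncture.

Choose a nonseparating curve $u$ of $C$, and one side $u^+$ of $u$. Let $A^+$ and $B^+$ be obtained from $A$ and $B$ by adding tethers that run through $C$ to $u^+$. Then
\[
A\subset A^+\subsetneq B^c\quad\text{and}\quad B\subset B^+\subsetneq A^c,
\]
so $A^+$ and $B^+$ are visible.

\begin{lem}\label{generators}
The group $M$ is generated by $M_{A^+}$, $M_{B^+}$ and $M_C$.
\end{lem}

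\begin{proof}
Let $M_0$ be the subgroup they generate. It contains $T_c$ and $T_u$. Cut $S=\Sigma\sm c$ along $u$, and collapse $u^+$ to a marked point. Pushing this point around a loop gives an element of $M$, defined up to powers of $T_u$, which we call a \emph{slide}. By van Kampen's theorem, every loop is a product of loops that lie in $C$, or in $A$ and its tether, or in $B$ and its tether. So $M_0$ contains all slides.

A curve of $S$ that crosses $u$ once becomes an arc from the other side of $u$ to the marked point, and the arc determines the curve up to powers of $T_u$. Any two such arcs differ by a slide, since each can be shrunk by dragging the marked point back along it. So $M_0$ acts transitively on these curves. One of them lies in $C$, and therefore $M_0$ contains the twists about all of them.

Now let $e$ be a nonseparating curve of $S$ disjoint from $u$. Choose a curve $d\subset S$ crossing each of $u$ and $e$ once. Both $d$ and $T_e(d)$ cross $u$ once, and $e=T_dT_e(d)$. Hence $T_e\in M_0$.

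Since $S$ has genus at least two, $M/\langle T_c\rangle=\PMod(S)$ is generated by twists about a family of nonseparating curves, any two of which cross at most once \cite[Section 4.4.4]{FM}. After a change of coordinates $u$ belongs to this family. So $M_0=M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{genus}]
For $s\in M$ the necklace $(sA,sB,sC)$ is standard. Let $\kappa(s)$ be the unique curve shared by $\phi(sA)$ and $\phi(sB)$. It is nonseparating, being one of the two boundary curves of a half.

We claim that $\kappa$ is constant. It suffices to show that $\kappa(st)=\kappa(s)$ when $t$ lies in one of the three groups of Lemma \ref{generators}. This is clear for $t\in M_C$, so by symmetry let $t\in M_{A^+}$. Then $stB=sB$, and
\[
\phi(sA)\cup\phi(stA)\subset\phi(sA^+)\subsetneq\phi(sB)^c.
\]
Hence $\phi(sA^+)$ borders $\phi(sB)$ along both $\kappa(s)$ and $\kappa(st)$. If these curves were distinct they would make up the whole boundary of $\phi(sB)$. Then $\phi(sB)$ would be a component of the connected region $\phi(sA^+)^c$, contradicting the strict inclusion. This proves the claim. Write $c'$ for the constant value.

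Let $G(c)$ be the stabiliser of $c$ in $G$. By Theorem \ref{pure}(1) it lies in $M$. For $f\in G(c)$ we have $\phi(f)\kappa(1)=\kappa(f)$, and so $\phi(G(c))\le G'(c')$. The same argument for $\phi^{-1}$ gives a curve $c''$ with $\phi^{-1}(G'(c'))\le G(c'')$. But $G(c)$ is rich on $\Sigma\sm c$, so it fixes no curve other than $c$. Thus $c''=c$ and
\[
\phi(G(c))=G'(c').
\]
As nonseparating curves are determined by their stabilisers, $\phi(c):=c'$ defines a permutation of these curves, and $\phi(fc)=\phi(f)\phi(c)$.

Finally, let $c_1$ and $c_2$ be disjoint nonseparating curves. There is a copy $Y$ of $A$ with $c_1\subset\ol Y$ and $c_2\subset\ol{Y^c}$. Indeed, if $c_1\cup c_2$ does not separate, then some mapping class takes $(c,u)$ to $(c_1,c_2)$. If it does separate, then each of the two complementary regions contains a simple loop that separates $c_1$ from $c_2$ and leaves any prescribed share of the genus and punctures on the side of $c_1$. We choose the two loops so that they bound a copy of $A$ around $c_1$.

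Now $G_{Y^c}$ fixes $c_1$, so $G'_{\phi(Y)^c}$ fixes $\phi(c_1)$, and so $\phi(c_1)$ misses $\phi(Y)^c$. Likewise $\phi(c_2)$ misses $\phi(Y)$. Hence $\phi(c_1)$ and $\phi(c_2)$ are disjoint. The same holds for $\phi^{-1}$, so $\phi$ is an automorphism of $\vN(\Sigma)$.
\end{proof}

\section{Fans}\label{section_fans}

A sphere carries no necklaces, so condition (b) needs its own argument. We assume (b) throughout this section.

\begin{prop}\label{sphere}
There is an automorphism $c\mapsto\phi(c)$ of $\vC(\Sigma)$ such that $\phi(fc)=\phi(f)\phi(c)$ for all $f\in G$.
\end{prop}

Let $l=\min n(R_i)$, so that $l\ge2$ and $n\ge3l+1$. The halves are now the discs with between $2$ and $n-2$ punctures. We call one with $k$ punctures a \emph{$k$-disc}. By Lemma \ref{active}(3), every $k$-disc with $l+1\le k\le n-l-1$ is visible, and this range includes $k=l+2$. The number of punctures in a visible disc is determined by the length of the longest chain of visible discs inside it, so it is preserved by $\phi$. Crossing of boundaries is preserved too, since $\partial Y$ crosses $\partial Z$ exactly when neither of $Y,Y^c$ lies in either of $Z,Z^c$.

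\subsection*{Rays and fans}
Let $Z$ be a disc with at least three punctures. A \emph{ray} of $Z$ is an isotopy class of simple arcs in $Z$ from $\partial Z$ to a puncture, with one end free to move along $\partial Z$. Its \emph{noose} is the arc that bounds a regular neighbourhood of it; the noose determines the ray. A \emph{fan} is a set of pairwise disjoint rays ending at distinct punctures. Two distinct rays with disjoint nooses form a fan.

Deleting a neighbourhood of a fan $I$ from $Z$ leaves a disc $Z-I$. For a fan $I$ of $D^c$ we put $D+I=(D^c-I)^c$. Every subdisc of $Z$ with one puncture fewer is $Z-\alpha$ for a unique ray $\alpha$. The two boundary curves cobound a once-punctured annulus, and so:
\begin{itemize}
\item[$(*)$] if a curve crosses $\partial Z$ but not $\partial(Z-\alpha)$, then each of its arcs in $Z$ is a noose of $\alpha$.
\end{itemize}

\begin{lem}\label{pentagon}
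Let $Z$ be an $(l+2)$-disc. For each ray $\alpha$ of $Z$, define a ray $\alpha'$ of $\phi(Z)$ by $\phi(Z-\alpha)=\phi(Z)-\alpha'$. Then the bijection $\alpha\mapsto\alpha'$ takes fans to fans.
\end{lem}

\begin{proof}
It is enough to consider a fan $\{\alpha,\beta\}$. Put $U=Z-\alpha$. There are at least $2l-1$ punctures outside $Z$. Extend neighbourhoods of $\alpha$ and $\beta$ across $\partial Z$ to disjoint discs $X$ and $Y$ that take in $l-1$ and $l$ of these punctures respectively. Then $X$ misses $U$ and $Y$ misses $Z-\beta$. The curve $\partial X$ crosses $\partial Z$, and $\partial Y$ crosses both $\partial Z$ and $\partial U$. The $(l+1)$-disc $Y$ is visible, and the $l$-disc $X$ is a copy of some $R_i$. By Lemma \ref{active}(3) some $x\in G_X$ moves $\partial Z$. It preserves $U$ and $Y$.

Denote images under $\phi$ by primes. The curves $\partial U'$ and $\partial Y'$ cross, so they fill a region $F$. As $x'$ fixes both curves, $x'|_F$ has finite order and is therefore trivial. The curve $\partial Z'$ meets $F$, because it crosses $\partial Y'$. It does not lie in $F$, because $x'$ moves it. So it crosses a curve $d$ of $\partial F$. By $(*)$, the curve $d$ contains a noose of $\alpha'$, and $\partial Y'$ contains a noose of $\beta'$. These two curves are disjoint, so $\{\alpha',\beta'\}$ is a fan.
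\end{proof}

\begin{lem}\label{meet}
Let $D$ and $E$ be discs, with $n(D)\le l+1$. Then $E\subset D$ in each of the following cases.
\begin{enumerate}
\item $E$ lies in both $D+\alpha$ and $D+\beta$, for distinct rays $\alpha,\beta$ of $D^c$.
\item $E$ lies in every $(l+1)$-disc containing $D$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1) the curve $\partial E$ cannot cross $\partial D$, since by $(*)$ its arcs in $D^c$ would be nooses of both $\alpha$ and $\beta$. So $E\subset D$ or $E=D+\alpha$, and the latter disc does not lie in $D+\beta$. Case (2) follows from (1) by downward induction on $n(D)$.
\end{proof}

\begin{lem}\label{smalldisc}
For every $k$-disc $D$ with $k\le l$ there is a $k$-disc $D'$ that lies in $\phi(Y)$ for every $(l+1)$-disc $Y\supset D$.
\end{lem}

\begin{proof}
Put $m=l+2-k$, fix a fan $I_0$ of $m$ rays of $D^c$, and let $Z=D+I_0$. Continuing each $\tau\in I_0$ from its puncture to $\partial Z$ gives a fan $\{\alpha_\tau\}$ of $Z$, with $Z-\alpha_\tau=D+(I_0\sm\tau)$. By Lemma \ref{pentagon} we may define the $k$-disc $D'=\phi(Z)-\{\alpha'_\tau\}$.

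Call a fan $I$ of $m$ rays of $D^c$ \emph{good} if $D'\subset\phi(D+(I\sm\tau))$ for all $\tau\in I$. The fan $I_0$ is good. Every $(l+1)$-disc containing $D$ has the form $D+(I\sm\tau)$, so we must show that every $I$ is good.

Let $J$ be a fan of $m+1$ rays that contains a good fan. For each $\tau\in J$, the fan $J\sm\tau$ contains all but at most one ray of the good fan, so $D'\subset\phi(D+(J\sm\tau))$. Lemma \ref{meet}(1) then gives $D'\subset\phi(D+(J\sm\{\tau,\rho\}))$ for all distinct $\tau,\rho\in J$. Thus every $J\sm\tau$ is good. By exchanging one ray at a time we see that if a maximal fan has one good subfan, then all of its subfans with $m$ rays are good.

The braid group of $D^c$ acts transitively on maximal fans, and each Artin generator replaces just one ray of the standard maximal fan. So any two maximal fans are joined by a sequence in which neighbours share $n-k-1\ge m$ rays. Hence every $I$ is good.
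\end{proof}

\begin{proof}[Proof of Proposition \ref{sphere}]
Let $D$ and $D'$ be as in Lemma \ref{smalldisc}. Applying that lemma to $\phi^{-1}$ and $D'$ gives a $k$-disc $D''$ such that, for all $(l+1)$-discs $Y$,
\[
D\subset Y\ \Longrightarrow\ D'\subset\phi(Y)\ \Longrightarrow\ D''\subset Y.
\]
By Lemma \ref{meet}(2) we have $D''=D$. So $D\subset Y$ if and only if $D'\subset\phi(Y)$. By the same lemma this property determines $D'$; in particular $D'=\phi(D)$ if $D$ is visible. Setting $\phi(D)=D'$ and $\phi(D^c)=D'^c$ therefore extends $\phi$ to a permutation of all discs, which preserves complements and satisfies $\phi(fD)=\phi(f)\phi(D)$.

Suppose that $E\subset D$ and $n(D)=n(E)+1$. If $n(D)\le l+1$, then every $(l+1)$-disc containing $\phi(D)$ contains $\phi(E)$, so $\phi(E)\subset\phi(D)$. If $n(E^c)\le l+1$, the same follows by taking complements. In the remaining case both discs are visible and Proposition \ref{halves} applies. Every inclusion of discs is a chain of such steps, so $\phi$ preserves inclusions, and so does $\phi^{-1}$. Hence $\partial D\mapsto\partial\phi(D)$ is the required automorphism.
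\end{proof}

\section{Geometric normal subgroups}\label{section_normal}

What remains is Ivanov's standard deduction \cite{Iv97}. Let $\vK=\vN(\Sigma)$ in case (a), and $\vK=\vC(\Sigma)$ in case (b). In both cases $\Mode(\Sigma)\to\Aut\vK$ is an isomorphism, by Theorem \ref{rigid}.

\begin{proof}[Proof of Theorem \ref{Three}]
We first show that a finite index subgroup $G$ of $\Gamma$ has trivial centraliser in $\Mode(\Sigma)$. Each vertex $c$ of $\vK$ is the boundary of an active region $Y$. In case (a) take $Y=\Sigma\sm c$, and in case (b) take a side of $c$ with at least $n/2>l$ punctures. If $z$ centralises $G$, then $G_Y=zG_Yz^{-1}$ is rich on $zY$, so $zY=Y$ by Lemma \ref{active}(1). Thus $z$ fixes every vertex of $\vK$, and $z=1$. This gives the uniqueness statement.

Now let $\psi\colon N_1\to N_2$ be an isomorphism between finite index subgroups of $N$. The group $G=P\cap\psi^{-1}(P\cap N_2)$ is normal in $N_1$, and $\psi$ restricts to an isomorphism $\phi\colon G\to G'$ between finite index subgroups of $\Gamma$. Proposition \ref{genus} or \ref{sphere} gives an automorphism of $\vK$, which is induced by some $h\in\Mode(\Sigma)$. For $x\in G$ and every vertex $c$ we have
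\[
\phi(x)h(c)=\phi(x)\phi(c)=\phi(xc)=hx(c),
\]
so $\phi(x)=hxh^{-1}$. Given $f\in N_1$, we apply this to both $x$ and $fxf^{-1}$, and find that $f^{-1}h^{-1}\psi(f)h$ centralises $G$. Hence $\psi(f)=hfh^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AutComm}]
Take any $f\in N$ of small support, with $h_1,h_2$ as in the definition, and let $R_0,R_1,R_2$ be $R_f,R_{h_1},R_{h_2}$. If $g>0$, then \eqref{smallg} gives the two genus bounds in (a). The puncture bound follows from \eqref{smalln} when $n>0$, and is trivial when $n=0$. If $g=0$, then $n>0$ and \eqref{smalln} gives (b). By Theorem \ref{Three}, the maps $\Mode(\Sigma)\to\Aut N$ and $\Mode(\Sigma)\to\Comm N$ are both bijective. Therefore so is $\Aut N\to\Comm N$.
\end{proof}

\end{document}
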